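\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathfrak M}
\newcommand{\D}{\delta}
\newcommand{\VE}{\varepsilon}
\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Sharp Bounds for Optimal Polynomial Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P\in\Z[n]$ be an intersective polynomial of degree $k\geq2$ and let $A\subseteq\N$. We show that the set of $\VE$-optimal return times
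\[\{n\in\N\,:\,\D(A\cap(A+P(n)))>\D(A)^2-\VE\}\]
has density at least $\exp(-((k-1)^2/8+o(1))\VE^{-1})$ in every sufficiently long interval, and we prove the corresponding result for finite sets. This replaces a doubly exponential bound of Lyall and Magyar. The order $\VE^{-1}$ is best possible for every $P$, and the constant $(k-1)^2/8$ is best possible for generic $P$. We also find the asymptotically best exponent for every power $n^k$; for the squares the constant is $1/16$.

In addition we show that the length $N$ beyond which every subset of $\{1,\dots,N\}$ has an $\VE$-optimal return time satisfies $\log N\asymp\VE^{-1}$ for every $P$. For the squares, $\VE\log N$ lies asymptotically between $1/(2\pi)$ and $1/(2e)$.
\end{abstract}
\maketitle
\setlength{\parskip}{4pt}

\section{Introduction}

\subsection{Background}
Write $\D(A)=\limsup_{N\to\infty}|A\cap[1,N]|/N$ for the upper density of $A\subseteq\N$. A random set of density $\D$ meets each of its non-trivial translates in a set of density $\D^2$. By Khintchine's recurrence theorem an arbitrary set does almost as well for many translates, and Furstenberg \cite{F} showed that these can be chosen among the values of any $P\in\Z[n]$ with $P(0)=0$. More precisely, the set of \emph{$\VE$-optimal return times}
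\[R(A,P,\VE)=\{n\in\N\,:\,\D(A\cap(A+P(n)))>\D(A)^2-\VE\}\]
has bounded gaps. Its analogue for $A\subseteq[1,N]$ is
\[R_N(A,P,\VE)=\Bigl\{n\in\N\,:\,P(n)\neq0,\ \frac{|A\cap(A+P(n))|}{N}>\Bigl(\frac{|A|}{N}\Bigr)^2-\VE\Bigr\}.\]
We denote by $N_1(\VE,P)$ the least integer such that $R_N(A,P,\VE)\ne\emptyset$ for all $N\geq N_1(\VE,P)$ and all $A\subseteq[1,N]$. Our starting point is the following quantitative result.

\begin{thmA}[Lyall and Magyar \cite{LM}]
Let $P\in\Z[n]$ have degree $k$ and $P(0)=0$. For small $\VE>0$ put $c(\VE,P)=1/\exp\exp(C\VE^{-1}\log\VE^{-1})$, where $C=C(P)$ is large.
\begin{itemize}
\item[(i)] If $A\subseteq[1,N]$ and $1\leq L\leq N^{1/k}$, then $R_N(A,P,\VE)$ and the zeros of $P$ together have at least $c(\VE,P)L$ elements in $[0,L]$. In particular $\log\log N_1(\VE,P)\ll\VE^{-1}\log\VE^{-1}$.
\item[(ii)] If $A\subseteq\N$, then $|R(A,P,\VE)\cap I|\geq c(\VE,P)|I|$ for every sufficiently long interval $I\subseteq\N$.
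\end{itemize}
\end{thmA}

For special polynomials, better bounds for $N_1$ follow from constructions of non-negative cosine polynomials with non-negative coefficients. Slijep\v cevi\'c's construction \cite{Sl} gives $\log N_1(\VE,n^2)\ll\VE^{-3}$, and that of Nin\v cevi\'c and Slijep\v cevi\'c \cite{NS} gives $\log N_1(\VE,P)\ll\VE^{-k}$ for odd $P$. This method cannot give less than $\VE^{-1}$ for the squares (Ruzsa, see \cite[Section 2]{Sl}) or for odd powers \cite{NS}.

\begin{Rem}
There has been much recent progress on the problem of making $A\cap(A+P(n))$ non-empty; see \cite{GS,FL,FLMMR} and the power saving announced in \cite{OAI}. These results do not give intersections of size $(\D^2-\VE)N$. In particular, the cosine polynomials of \cite{FL,FLMMR} have coefficients of both signs.
\end{Rem}

\subsection{Statement of Main Results}
Throughout, $P\in\Z[n]$ has degree $k\geq2$ and is \emph{intersective}, meaning that it has a root modulo every integer. This condition is necessary for recurrence, and it holds if $P(0)=0$. With $e(x)=e^{2\pi ix}$ and $p$ running over the primes, we define
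\[S_p(a)=\frac1p\sum_{n=1}^pe\Bigl(\frac{aP(n)}p\Bigr),\qquad s_p=\max_{p\nmid a}\bigl(-\re S_p(a)\bigr),\qquad E_P(t)=\sum_p(s_p-t)_+\log p.\]
We will see in Section \ref{pre} that, as $t\to0$,
\begin{equation}\label{size}
t^{-1}\ll E_P(t)\leq((k-1)^2+o(1))\,t^{-1}.
\end{equation}

\begin{thm}\label{finite}
Let $\eta>0$, $0<\VE<\VE_0(\eta,P)$ and $E=E_P(4\VE)$. If $A\subseteq[1,N]$ and $e^{(1+\eta)E}\leq L\leq N^{1/k}$, then
\[|R_N(A,P,\VE)\cap[1,L]|\geq e^{-(1/2+\eta)E}L.\]
\end{thm}

\begin{thm}\label{infinite}
Let $\eta$, $\VE$ and $E$ be as in Theorem \ref{finite}, and let $A\subseteq\N$. Then every sufficiently long interval $I\subseteq\N$ satisfies
\[|R(A,P,\VE)\cap I|\geq e^{-(1/2+\eta)E}|I|.\]
\end{thm}

We call $P$ \emph{generic} if its $k-1$ complex critical values $v_i$ are distinct and non-zero, their sum is non-zero, and the differences $v_i-v_j$ ($i\neq j$) are all distinct. Every quadratic with distinct roots is generic. In each degree the non-generic polynomials lie in a proper algebraic subset of the space of coefficients, since the Jacobian of the $v_i$ with respect to the lowest $k-1$ coefficients is a Vandermonde determinant. Translating the variable shows that the same is true among polynomials with $P(0)=0$.

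\begin{thm}\label{sharp}
Let $\eta>0$ and $0<\VE<\VE_0(\eta,P)$.
\begin{itemize}
\item[(i)] For every $P$ there is a set $A\subseteq\N$ with $\D(R(A,P,\VE))\leq e^{-(1/2-\eta)E_P(2\pi\VE)}$.
\item[(ii)] If $P$ is generic or $P(n)=n^k$, there is a set $A\subseteq\N$ with $\D(R(A,P,\VE))\leq e^{-(1/2-\eta)E_P(4\VE)}$. For $P(n)=n^k$ one may also require that $\min R(A,P,\VE)\geq e^{(1-\eta)E_P(4\VE)}$.
\end{itemize}
\end{thm}

In these examples every set $A\cap(A+h)$ has a natural density, so their truncations to $[1,N]$ give the corresponding examples for Theorem \ref{finite}.

For generic $P$ we have $E_P(t)\sim(k-1)^2/t$, by Lemma \ref{freq} below. For the squares $s_p$ equals $p^{-1/2}$ or $0$ according as $p\equiv1$ or $3\pmod4$, so $E_P(t)\sim1/(2t)$. The best possible constant in Theorem A(ii) is therefore
\[\exp\Bigl(-\frac{(k-1)^2+o(1)}{8\VE}\Bigr)\ \text{ for generic }P,\qquad\exp\Bigl(-\frac{1+o(1)}{16\VE}\Bigr)\ \text{ for }P(n)=n^2.\]
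In Theorem A(i), which allows all $L\geq1$, the best constant for $n^k$ is $e^{-(1+o(1))E_P(4\VE)}$.

Theorem \ref{finite} gives $\log N_1(\VE,P)\leq(k+o(1))E_P(4\VE)$. This can be improved.

\begin{thm}\label{threshold}
For every $P$ we have $\VE^{-1}\ll\log N_1(\VE,P)\leq(k+o(1))E_P(2e\VE)$. If $P(n)=n^k$, then also $\log N_1(\VE,P)\geq(k-o(1))E_P(2\pi\VE)$. In particular
\begin{equation}\label{squares}
\frac{1-o(1)}{2\pi\VE}\leq\log N_1(\VE,n^2)\leq\frac{1+o(1)}{2e\VE}.
\end{equation}
\end{thm}

We leave two constants undetermined. One is the constant in $\log N_1$; the two sides of (\ref{squares}) differ by the factor $\pi/e<1.16$. The other is the constant in the exponent of Theorem \ref{infinite} for polynomials not covered by Theorem \ref{sharp}(ii).

\subsection{An outline of the paper}
Section \ref{pre} collects estimates for exponential sums. In Section \ref{red} we reduce Theorems \ref{finite} and \ref{infinite}, and the upper bound in Theorem \ref{threshold}, to two propositions.

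The first, proved in Section \ref{one}, constructs a probability measure on return times by choosing $n$ in a random progression. Averaging over dilations goes back to \cite{Sl,NS}. Geometric laws for the prime exponents are used in \cite{FL,FLMMR}, and Fan and Lott \cite{FL} obtain positivity, as we do, by keeping local factors in a sector. To reach sharp constants we give each large prime the least probability that suffices, and we treat the minor arcs by an argument that allows the modulus to be almost as large as $L$.

The second proposition, proved in Section \ref{two}, is an inequality for infinitely divisible laws. It is needed only for Theorem \ref{threshold}, where it plays the part of the ``$2/\pi$ theorem'' for Boolean functions \cite{KKMO}.

Section \ref{examples} contains the examples. As in the lower bounds of \cite{Sl,NS}, they combine obstructions from many primes.

\section{Preliminaries}\label{pre}

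\subsection{Conventions}
We fix a small $\eta>0$ and let $t\to0$. We write
\[E=E_P(t),\qquad\Omega=e^{\eta/t},\]
and denote the leading coefficient of $P$ by $c_k$. Implied constants depend only on $P$ unless a subscript indicates otherwise, while terms $o(1)$ may depend on $\eta$. To a symmetric probability measure $\sigma_p$ on $\F_p$ we associate the real positive definite function $\phi_p(h)=\sum_a\sigma_p(a)e(ah/p)$.

\subsection{Standard exponential sum estimates}
Weil's bound states that $|S_p(a)|\leq(k-1)p^{-1/2}$ if $p\nmid akc_k$. Together with the prime number theorem it gives the upper bound in (\ref{size}), and also
\begin{equation}\label{cont}
E_P(t')=E_P(t)+O(\eta/t)\qquad\text{if }t'=(1+O(\eta))t.
\end{equation}

\begin{lem}\label{sums}
Let $f$ be a real polynomial of degree $k$.
\begin{itemize}
\item[(i)] Suppose that the non-constant coefficients of $f$ are rational with least common denominator $D$, and let $G$ be the mean value of $e(f(m))$ over $\Z$. Then $|G|\ll D^{-1/(2k)}$. If $D>1$ is a power of a prime $p$, then $|G|\ll\min(p^{-1/2},D^{-1/k})$, and $|G|\ll p^{-1}$ if $D\ge p^2$.
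\item[(ii)] If $|\sum_{m=1}^Me(f(m))|\geq\xi M$ with $0<\xi<1/2$, then the leading coefficient $\lm$ of $f$ satisfies $\|q\lm\|\leq\xi^{-O(1)}M^{-k}$ for some integer $1\leq q\leq\xi^{-O(1)}$.
\end{itemize}
\end{lem}

Part (i) consists of the estimates of Weil and Hua (see \cite[Theorem 7.1]{V} and its proof). The last bound in it holds because only the residue classes modulo $p$ on which $Df'$ vanishes contribute. Part (ii) is a form of Weyl's inequality \cite[Proposition 4.3]{GT}.

\subsection{The order of $E_P$}

\begin{lem}\label{values}
There are $c_0>0$ and a set $\mathcal P_0$ of primes of positive relative density with the following property. For each $p\in\mathcal P_0$ there is a symmetric probability measure $\sigma_p\ll1/p$ on $\F_p^*$ such that $\phi_p(P(n))\leq-c_0p^{-1/2}$ whenever $p\nmid P(n)$.
\end{lem}

\begin{proof}
Let $\mathcal P_0$ consist of the large primes modulo which $X^{2k}-c_k^2$ splits completely. For $p\in\mathcal P_0$ let $U$ be the complement of $P(\F_p)\cup-P(\F_p)$ in $\F_p$. Then $U=-U$ and $0\notin U$.

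By Hensel's lemma the roots of $P(X)^2-T^2$ lie in $\F_p((T^{-1/k}))$, and their leading terms are non-zero multiples of $T^{1/k}$. The splitting field over $\F_p(T)$ therefore has constant field $\F_p$. Multiplying $T^{1/k}$ by a primitive $k$th root of unity gives an automorphism that fixes no root. Hence $|U|\gg p$, by the Chebotarev theorem for function fields \cite[Proposition 6.4.8]{FJ}.

If $r(h)$ is the number of solutions of $P(x)=h$, then $1_U(h)=\prod_{j=1}^k(1-r(h)/j)(1-r(-h)/j)$. Thus $\sum_{h\in U}e(ah/p)$ is a bounded linear combination of sums of $e(ah/p)$ over curves
\[P(x_1)=\dots=P(x_i)=-P(y_1)=\dots=-P(y_j)=h.\]
The function $h$ is non-constant and of bounded degree on every component, so for $a\ne0$ these sums are $O(\sqrt p)$ by \cite[Theorem 6]{Bo}. For a small constant $c>0$ we may therefore take $\sigma_p(a)$ proportional to $1+cp^{-1/2}\sum_{h\in U}e(ah/p)$ on $\F_p^*$. For $h\notin U\cup\{0\}$ this gives
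\[\phi_p(h)=\frac{-1-cp^{-1/2}|U|}{p-1-cp^{-1/2}|U|}\leq-c|U|p^{-3/2}.\qedhere\]
\end{proof}

Averaging over $n$ shows that $s_p\gg p^{-1/2}$ on $\mathcal P_0$, which completes the proof of (\ref{size}). In view of (\ref{size}) and (\ref{cont}), it suffices to prove each theorem with a loss of $1+O(\eta)$ in $\VE$ and of $\Omega^{O(1)}$ in the bounds.

\section{Reduction to two propositions}\label{red}

\begin{propn}\label{measure}
There are $C=C(P)$ and $Q=Q(\eta,P)\in\N$ such that the following holds for all small $t$. Let $L\geq e^E\Omega^C$, and let $\mathcal B$ be a set of at most $t^{-7/4}$ primes below $t^{-3}$. Then there is a probability measure $\nu$ on the integers $n\in[1,L]$ with $P(n)\ne0$ such that $\nu(n)\leq e^{E/2}\Omega^C/L$ for all $n$, and
\begin{equation}\label{pos}
\sum_n\nu(n)\cos(2\pi\A P(n))\geq-t1_\MM(\A)-C\eta t\qquad(\A\in\T).
\end{equation}
Here $\MM$ is the set of $\A$ with $\|Q\A-a/p\|\leq Q^2L^{-k}$ for some prime $p\leq t^{-3}$ outside $\mathcal B$ and some $a$ not divisible by $p$.
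\end{propn}

\begin{propn}\label{id}
If $X$ is an infinitely divisible random variable with mean zero and variance $w<\infty$, then $\EE X_+\leq\sqrt{w/(2e)}$.
\end{propn}

\subsection{Proof of Theorems \ref{finite} and \ref{infinite}}
Let $\phi:\Z\to\R$ be positive definite with $\phi(0)\leq1$. Take $\mathcal B=\emptyset$ and integrate (\ref{pos}) against the spectral measure of $\phi$. This gives $\sum\nu(n)\phi(P(n))\geq-(1+C\eta)t$. Since $\phi\leq1$, the set on which $\phi(P(n))>-(1+2C\eta)t$ has $\nu$-measure at least $C\eta t/2$. Hence
\begin{equation}\label{count}
|\{n\in[1,L]\,:\,P(n)\ne0,\ \phi(P(n))>-(1+2C\eta)t\}|\geq e^{-E/2}\Omega^{-C-1}L
\end{equation}
for all $L\geq e^E\Omega^C$.

Given $A\subseteq[1,N]$, put $\D=|A|/N$ and $f=1_A-\D1_{[1,N]}$. Then
\begin{equation}\label{balanced}
\frac{|A\cap(A+h)|}N=\D^2+\frac1N\sum_xf(x)f(x+h)+O\Bigl(\frac{|h|}N\Bigr).
\end{equation}
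The function $\phi(h)=\frac4N\sum_xf(x)f(x+h)$ is positive definite, and $\phi(0)=4\D(1-\D)\leq1$. We apply (\ref{count}) with $t=4\VE$ and with $(\eta t)^{1/k}L$ in place of $L$. The error in (\ref{balanced}) is then $O(\eta t)$, and Theorem \ref{finite} follows.

Now let $A\subseteq\N$. Choose a sequence of $N$ along which $|A\cap[1,N]|/N\to\D(A)$ and the functions $\phi$ attached to $A\cap[1,N]$ converge pointwise. The limit $\phi$ satisfies $\D(A\cap(A+h))\geq\D(A)^2+\phi(h)/4$.

By Weyl's theorem, the average of $e(\A P(n))$ over an interval $I$ converges as $|I|\to\infty$, uniformly in the position of $I$. Every power of $\phi$ is positive definite, so by dominated convergence the same is true of $\phi(P(n))^j$. It is therefore true of $\chi(\phi(P(n)))$ for every continuous $\chi$. Take $0\leq\chi\leq1$ equal to $1$ above $-(1+2C\eta)t$ and to $0$ below $-(1+3C\eta)t$. Using the intervals $[1,L]$ and (\ref{count}), we see that the limit is at least $e^{-E/2}\Omega^{-C-1}$. This proves Theorem \ref{infinite}.\qed

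\subsection{Proof of the upper bound in Theorem \ref{threshold}}
For a real function $F$ on $[1,H]$ put
\[F^\wedge(\xi)=\frac1H\sum_{m=1}^HF(m)e(-m\xi),\qquad g_p(m)=\sum_{a=1}^{p-1}F^\wedge(a/p)e(am/p),\qquad w(p)=\sum_{a=1}^{p-1}|F^\wedge(a/p)|^2.\]
Over a period, $g_p$ has mean zero and variance $w(p)$, and
\begin{equation}\label{gp}
g_p(m)=\frac pH\sum_{m'\equiv m\ (p)}F(m')-\frac1H\sum_{m'}F(m').
\end{equation}
If $|F|\leq1$ and $H\geq t^{-6}$, then $|g_p|\leq3$ for $p\leq t^{-3}$, and the large sieve gives $\sum_{p\leq t^{-3}}w(p)\leq2$.

\begin{lem}\label{levelone}
Let $0\le\D\le1$, $H\geq e^{1/\sqrt t}$ and $-\D\leq F\leq1-\D$. If $\mathcal P$ is a set of primes $p\leq t^{-3}$ with $w(p)\leq t^{1/8}$, then $\sum_{p\in\mathcal P}w(p)\leq1/(2e)+o(1)$, uniformly in all the data.
\end{lem}

\begin{proof}
Otherwise there is a sequence of examples with $t\to0$ and $\sum_{\mathcal P}w(p)\to w>1/(2e)$. Put $g=\sum_{\mathcal P}g_p$. Over a full period of $g$ the $g_p$ are independent and bounded, and their variances tend to zero uniformly. In particular $e^{\pm g}$ has bounded mean. By Khintchine's theorem on triangular arrays, along a subsequence the law of $g$ converges, with all its moments, to that of an infinitely divisible $X$. This $X$ has mean zero and variance $w$, and is determined by its moments.

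The $l$th moment of $g$ over $[1,H]$ differs from that over a period by $O(3^lt^{-6l}/H)=o(1)$. So the same convergence holds over $[1,H]$, and
\[\sum_{p\in\mathcal P}w(p)=\frac1H\sum_m(F(m)+\D)g(m)+o(1)\leq\frac1H\sum_mg(m)_++o(1)\longrightarrow\EE X_+.\]
Proposition \ref{id} now gives $w\leq\sqrt{w/(2e)}$, a contradiction.
\end{proof}

Let $t=2e\VE$ and $L=(\eta tN)^{1/k}$, and suppose that $L\geq e^E\Omega^C$. Let $A\subseteq[1,N]$, let $f$ be as in (\ref{balanced}), and put $H=\lfloor t^{5/4}N\rfloor$. For $y\in\Z$ let $w_y(p)$ be the quantity $w(p)$ formed from $F(m)=f(y+Qm)$. This $F$ vanishes identically for all but $(1+o(1))N$ values of $y$, so
\begin{equation}\label{total}
\sum_y\sum_{p\leq t^{-3}}w_y(p)\ll N.
\end{equation}

Let $\mathcal B$ be the set of $p\leq t^{-3}$ such that $w_y(p)>t^{1/8}$ for some $y$. By (\ref{gp}) we have $w_{y+Qj}(p)=w_y(p)+O((|j|+p)/H)$. Each $p\in\mathcal B$ therefore contributes $\gg t^{1/4}H\gg t^{3/2}N$ to (\ref{total}). Thus $|\mathcal B|\ll t^{-3/2}$, and Proposition \ref{measure} applies.

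With $\widehat f(\A)=\sum_xf(x)e(-x\A)$, Plancherel's identity gives
\[\sum_yw_y(p)=\sum_{a=1}^{p-1}\int_\T|\widehat f(\A)|^2\,\Bigl|\frac1H\sum_{m=1}^He\bigl(m(Q\A-a/p)\bigr)\Bigr|^2d\A.\]
Since $HQ^2L^{-k}=o(1)$, it follows from this and Lemma \ref{levelone} that
\[\frac1N\int_\MM|\widehat f(\A)|^2\,d\A\leq\frac{1+o(1)}N\sum_y\sum_{p\leq t^{-3},\,p\notin\mathcal B}w_y(p)\leq\frac1{2e}+o(1).\]
By (\ref{pos}) and (\ref{balanced}), the $\nu$-average of $|A\cap(A+P(n))|/N$ is at least $\D^2-t/(2e)-O(\eta t)$, as required.\qed

\section{Proof of Proposition \ref{measure}}\label{one}

\subsection{A random progression}
Since $P$ is intersective, it has a root $r\in\prod_p\Z_p$. This determines a residue class $r\pmod d$ for every $d$. Call a prime $p$ \emph{small} if $p\leq t^{-1/2}$, \emph{large} if $p>\eta^2t^{-2}$, and \emph{medium} otherwise.

Let $\tau=\eta^2$, and let $J$ be the least integer with $(1-\tau)^J\leq\eta$. Put $K_j=\lceil\eta^{-6k}\rceil$ for $j\leq J$ and $K_j=t^{-4k}$ for $j>J$. Starting from $b_0=1$ and $x_0=L$, define
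\[b_j=b_{j-1}\lcm\{q\leq K_j\,:\,\text{all prime factors of $q$ are small}\},\qquad x_j=x_{j-1}/K_j.\]
We set $Q=|c_k|b_J^k$. For small $t$ this does not depend on $t$, and $x_J^{-k}\leq QL^{-k}$.

Now make the following independent random choices.
\begin{itemize}
\item Choose $j\geq0$ with probability $\tau(1-\tau)^j$.
\item For each medium $p$ choose $j_p\geq0$ with $\PP(j_p\geq i)=\rho_p^i$. Here $\rho_p=\Lambda p^{-1/2}$, and $\Lambda=\Lambda(k)$ is a large constant.
\item For each large $p$ choose $j_p\in\{0,1\}$ with $\PP(j_p=1)=\theta_p$. Here $\theta_p=(s_p-t)_+$ if $p\notin\mathcal B$, and $\theta_p=(s_p)_+$ if $p\in\mathcal B$.
\end{itemize}
Put
\[x=x_j,\qquad d_0=b_j\prod_{p\text{ medium}}p^{kj_p},\qquad d=d_0\prod_{p\text{ large}}p^{j_p}.\]
Note that $d_0$ determines $x$. We have $\theta_p\leq kp^{-1/2}$, and $\theta_p=0$ for $p>t^{-3}$. Also $\sum\theta_p\log p\leq E+o(1/t)$. Divide the large primes into $m=O(1/\eta)$ classes, on each of which $\sum\theta_p\log p\leq\eta/t$. This gives a factorization $d=d_0d_1\cdots d_m$ into independent factors. For a suitable $C_1=C_1(P)$ we call $d$ \emph{typical} if
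\[d_0,\dots,d_m\leq\Omega^{C_1},\qquad d\leq e^E\Omega^{C_1},\qquad x\geq L/\Omega.\]

We claim that $d$ is typical with probability $1-o(t^2)$. With this probability $j\leq\log^2(1/t)$, and then $\log b_j$ and $\log(L/x_j)$ are $O(t^{-1/2}\log^3(1/t))$. Next let $d'$ be the part of $d$ supported on a given set of medium and large primes, and let $s=t^{1/2}$. Computing one prime at a time gives $\log\EE d'^s\leq(1+o(1))s\,\EE\log d'$. The medium primes contribute $O(\sum_{p\le\eta^2t^{-2}}p^{-1/2}\log p)=O(\eta/t)$ to $\EE\log d'$, so in all cases $\EE\log d'\ll1/t$. By Markov's inequality
\[\PP(\log d'>\EE\log d'+\eta/t)\leq\exp(-\eta t^{-1/2}/2),\]
and the claim follows.

If $d$ is typical, choose $n$ uniformly among the $M=\lfloor x/d\rfloor$ smallest positive integers congruent to $r$ modulo $d$. Then $n\leq L$ and $M\geq\Omega^{C-C_1-2}$. If $d$ is not typical, put $n=1$. No implied constant in this section depends on $C$.

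For $\gamma\in\Q$ let $G(\gamma,d)$ be the mean value of $e(\gamma P(\cdot))$ on the class $r\pmod d$. For $\B\in\R$ let $V(\B,x)=\int_0^1e(\B c_kx^ku^k)\,du$.

\begin{lem}[Main term]\label{main}
For all $\gamma\in\Q$ and $\B\in\R$,
\[\re\EE\,G(\gamma,d)V(\B,x)\geq-t1_\MM(\gamma+\B)-O(\eta t).\]
\end{lem}

\begin{lem}[Error term]\label{error}
Let $C$ be sufficiently large. If $|\EE\,e(\A P(n))|>t^2$, then we can write $\A=\gamma+\B$ with $\gamma\in\Q$ in such a way that $\EE\,e(\A P(n))=\EE\,G(\gamma,d)V(\B,x)+O(t^2)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{measure}]
Let $\Pi(n)$ be the set of large primes $p\leq t^{-3}$ with $n\equiv r\pmod p$, and let $l=\lceil t^{-1/2}\rceil$. Let $\mathcal E$ be the event that $d$ is typical, $P(n)\neq0$, and fewer than $l$ members of $\Pi(n)$ fail to divide $d$.

Fix a typical $d$. Since $t^{-3l}\leq M$, distinct primes $p_1,\dots,p_l$ not dividing $d$ all lie in $\Pi(n)$ with probability at most $2/(p_1\cdots p_l)$. The sum of $1/p$ over the large primes below $t^{-3}$ is $\log(3/2)+o(1)<1$. So $\mathcal E$ fails with conditional probability at most $2/l!+k/M$, and $\PP(\mathcal E)=1-o(t^2)$. Let $\nu$ be the law of $n$ conditioned on $\mathcal E$. Then (\ref{pos}) follows from the two lemmas.

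If $\nu(n)>0$, then $|\Pi(n)|\leq l+\log(e^E\Omega^{C_1})/\log(\eta^2t^{-2})=o(1/t)$. Each typical $d$ that can produce $n$ has the form $d_0u$, where $u\leq e^E\Omega^{C_1}$ is a product of distinct primes from $\Pi(n)$. If $u$ has $\omega(u)$ prime factors, it is chosen with probability at most $k^{\omega(u)}u^{-1/2}$. Moreover $1/M\leq2\Omega^{C_1+1}u/L$. Hence
\[\nu(n)\leq\frac{\Omega^{O(1)}}L\sum_uk^{\omega(u)}u^{1/2}\leq\frac{\Omega^{O(1)}}L\,e^{E/2}(k+1)^{|\Pi(n)|}\leq\frac{e^{E/2}\Omega^{O(1)}}L.\qedhere\]
\end{proof}

\subsection{Proof of Lemma \ref{main}}
Let $D(\gamma,d)$ be the least common denominator of the non-constant coefficients of the polynomial $\gamma P(n_0+dX)$, where $n_0\equiv r\pmod d$. It does not depend on $n_0$, and
\begin{equation}\label{divide}
D(\gamma,dd')\ \text{ divides }\ D(\gamma,d)/\gcd(D(\gamma,d),d').
\end{equation}
If $D(\gamma,d)=1$ then $G(\gamma,d)=1$, because the class $r\pmod d$ contains a root of $P$ modulo the denominator of $\gamma$.

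Write $\gamma=\gamma_0+\sum_p\gamma_p$. Here the denominator of $\gamma_0$ has only small prime factors, $p$ runs over the medium and large primes dividing the denominator of $\gamma$, and the denominator of $\gamma_p$ is a power of $p$. By the Chinese remainder theorem and independence,
\[\EE\,G(\gamma,d)V(\B,x)=z\prod_pz_p,\qquad z=\EE\,G(\gamma_0,b_j)V(\B,x_j),\qquad z_p=\EE\,G(\gamma_p,d).\]
All these factors have modulus at most $1$.

\emph{The factor $z$.} Let $\Delta_j=\max(D(\gamma_0,b_j),x_j|\B|^{1/k})$. This is non-increasing in $j$; let $i$ be the least index with $\Delta_i=1$. For $j>i$ we have $G(\gamma_0,b_j)V(\B,x_j)=1+O(\tau)$. For $j\leq i-2$ we have $\Delta_j>K_{i-1}$, since otherwise (\ref{divide}) would give $\Delta_{i-1}=1$. Lemma \ref{sums} and the bound $|V(\B,x)|\ll(x|\B|^{1/k})^{-1}$ then give $G(\gamma_0,b_j)V(\B,x_j)=O(K_{i-1}^{-1/(2k)})$. This is $O(\eta^3)=O(\tau(1-\tau)^i)$ if $i\leq J+1$, and it is $O(t^2)$ otherwise. The indices $i-1$ and $i$ have probability $O(\tau(1-\tau)^i)$. Therefore
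\begin{equation}\label{z}
z=(1-\tau)^i(1+O(\tau))+O(t^2).
\end{equation}
If $i\leq J$, then $Q\gamma_0\in\Z$ and $|\B|\leq QL^{-k}$.

\emph{Medium primes.} Let $h$ be the least integer with $D(\gamma_p,p^{kh})=1$. Then $h\geq1$, as $p\nmid c_k$. For $1\leq l\leq h$, (\ref{divide}) gives $D(\gamma_p,p^{k(h-l)})\geq p^{1+k(l-1)}$, so that $|G(\gamma_p,p^{k(h-l)})|\ll p^{-l/2}$ by Lemma \ref{sums}. Thus
\[z_p=\rho_p^h+O\Bigl(\sum_{l=1}^h\rho_p^{h-l}p^{-l/2}\Bigr)=\rho_p^h(1+O(1/\Lambda)).\]
For a suitable $\Lambda$ we conclude that $|\arg z_p|\leq\pi/16$ and $|z_p|\ll t^{1/4}$.

\emph{Large primes.} Here $z_p=\theta_pG(\gamma_p,p)+(1-\theta_p)G(\gamma_p,1)$, so $|z_p|\ll p^{-1/2}\leq t/\eta$. If $\gamma_p$ has denominator $p$, then $\re z_p\geq\theta_p-(s_p)_+$. This is at least $-t$, and it is $0$ if $p\in\mathcal B$. If $p^2$ divides the denominator, then $G(\gamma_p,1)=O(1/p)$ and $G(\gamma_p,p)$ is either $1$ or $O(p^{-1/2})$. In that case $\re z_p\geq-O(1/p)\geq-\eta t$.

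We now multiply the factors. Suppose first that no large prime occurs. If at most four medium primes occur, then the real part of the product is at least $-O(t^2)$ by (\ref{z}). If five or more occur, the product is $O(t^{5/4})$.

If a large prime occurs together with another medium or large prime, the product is $O(t^{5/4}/\eta)$. In the remaining case it equals $zz_p$ for one large $p$, and
\[\re(zz_p)=(1-\tau)^i\re z_p+O(\eta t)\geq-t-O(\eta t).\]
The term $-t$ may be omitted unless $i\leq J$, $p\leq t^{-3}$, $p\notin\mathcal B$ and $\gamma_p$ has denominator $p$. These conditions imply that $\gamma+\B\in\MM$.\qed

\subsection{Proof of Lemma \ref{error}}
With probability at least $t^2/3$, $d$ is typical and the conditional mean of $e(\A P(n))$ has modulus at least $t^2/2$. We apply Lemma \ref{sums}(ii) and the pigeonhole principle. They give an integer $1\le q\leq t^{-O(1)}$, a set $\mathcal D$ of typical values of $d$ with $\PP(\mathcal D)\geq t^{O(1)}$, and numbers $u(d)\in d^{-k}\Z$ such that
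\[|qc_k\A-u(d)|\leq t^{-O(1)}(dM)^{-k}\leq\Omega^{k+1}L^{-k}\qquad(d\in\mathcal D).\]
Suppose that $d,d'\in\mathcal D$ differ in only one of the factors $d_0,\dots,d_m$. Then $\lcm(d,d')\leq e^E\Omega^{2C_1}$. For large $C$ it follows that $|u(d)-u(d')|<\lcm(d,d')^{-k}$, and so $u(d)=u(d')$.

Now let $d$ and $d'$ be independent copies, and form the $2^{m+1}$ products obtained by taking each factor from one copy or the other. By $m+1$ applications of the Cauchy--Schwarz inequality, all of them lie in $\mathcal D$ with probability at least $\PP(\mathcal D)^{2^{m+1}}$. When they do, changing one factor at a time shows that $u(d)=u(d')$. Hence $u(d)$ takes some fixed value $u$ with probability at least $t^{O_\eta(1)}$.

The denominator of $u$ divides $d^k$ whenever $u(d)=u$. Its large prime factors therefore satisfy $\prod\theta_p\geq t^{O_\eta(1)}$. Since $\theta_p\leq p^{-1/3}$, their product is at most $t^{-O_\eta(1)}$. The rest of the denominator is at most $d_0^k\leq\Omega^{kC_1}$. So $\gamma=u/(qc_k)$ has denominator at most $\Omega^{O(1)}$, and $\B=\A-\gamma$ satisfies $|\B|\leq\Omega^{k+1}L^{-k}$.

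Finally let $d$ be any typical value. At the $i$th term $n$ of the progression we have $\B P(n)=\B c_k(xi/M)^k+O(\Omega^{k+1}/M)$. Split $i$ into residue classes modulo the denominator of $\gamma$, and compare each resulting sum with an integral. The conditional mean of $e(\A P(n))$ is then seen to be $G(\gamma,d)V(\B,x)+O(\Omega^{O(1)}/M)$. For large $C$ the error is $O(t^2)$.\qed

\section{Proof of Proposition \ref{id}}\label{two}

Equality holds in Proposition \ref{id} for a centred Poisson variable with parameter $1/2$, and the constant is familiar from Poisson approximation. The related problem for sums of identically distributed variables is studied in \cite{LP}. Our proof starts by varying the L\'evy measure, a technique developed for moment inequalities by Pinelis \cite{Pi}.

\subsection{An extremal law}
By Kolmogorov's formula, the laws in question are given by
\[\log\EE e^{iuX}=\int\frac{e^{iuy}-1-iuy}{y^2}\,d\kappa(y),\]
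where $\kappa$ is a positive measure of total mass $w$. Let $M$ be the supremum of $\EE X_+/\sqrt w$. By scaling we may take a maximizing sequence with $w=1$, and we may assume that the measures converge vaguely. The integrand vanishes at infinity, so the laws converge. The values $\EE X_+$ converge too, by uniform integrability. The limit $X$ has variance at most $1$ and $\EE X_+=M$, so its measure $\kappa$ has mass exactly $1$.

For $y\neq0$ let $J_y$ be the event that $X$ lies in the closed interval with endpoints $0$ and $-y$, and put $T(y)=\EE|X+y|1_{J_y}$. Adding a mass $s>0$ to $\kappa$ at $y$ adds to $X$ a Poisson number, of mean $s/y^2$, of jumps $y$, together with the drift $-s/y$. This increases $\EE X_+$ by $sT(y)/y^2+o(s)$. Comparison with $M\sqrt{1+s}$ gives
\begin{equation}\label{first}
T(y)\leq My^2/2.
\end{equation}
In particular $\PP(X=0)=0$. Thus $T(y)=\EE(X+y)_+-M-y\PP(X>0)$, which is a convex function of $y$.

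If $B$ is compact and $0\notin B$, we may replace $\kappa$ by $\kappa+s\kappa|_B$ for small $s$ of either sign. Conditioning on the number of jumps in $B$ shows that $\EE X_+$ is differentiable at $s=0$, with derivative $\int_BT(y)y^{-2}d\kappa(y)$. This must equal $M\kappa(B)/2$. So equality holds in (\ref{first}) at every $y\neq0$ in the support of $\kappa$. By convexity, both sides of (\ref{first}) have the same derivative at such a point. Hence
\begin{equation}\label{contact}
\PP(J_y)=M|y|,\qquad\EE(X+y\mid J_y)=y/2.
\end{equation}
Then $My^2/2=\EE|X|1_{J_y}\leq M$, so $\kappa$ is supported in $[-\sqrt2,\sqrt2]$. If $\kappa$ has an atom at $0$, then $X$ has a Gaussian component and hence a continuous density. Varying this atom shows that the density equals $M$ at $0$.

Put $\Psi(\theta)=\log\EE e^{\theta X}$. We use the standard identity
\[\EE Xg(X)=\int\EE\,\frac{g(X+y)-g(X)}y\,d\kappa(y),\]
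which for $g(x)=e^{iux}$ is the derivative of Kolmogorov's formula. Take $g(x)=e^{\theta x}\chi(x)$, where $\chi$ runs through smooth increasing approximations to $1_{(0,\infty)}$. Fatou's lemma, (\ref{contact}) and Jensen's inequality give
\[\EE(X-\Psi'(\theta))e^{\theta X}1_{X>0}\geq M\kappa(\{0\})+\int_{y\neq0}\frac{\EE e^{\theta(X+y)}1_{J_y}}{|y|}\,d\kappa(y)\geq M\int e^{\theta y/2}d\kappa(y).\]
After multiplication by $e^{-\Psi(\theta)}$, the left side is the derivative of $e^{-\Psi(\theta)}\EE e^{\theta X}1_{X>0}$, a function with values in $[0,1]$. We integrate over $\theta$ and substitute $\theta=\sqrt2x$, $y=\sqrt2v$. Writing $\EE_v$ for the resulting average over $v\in[-1,1]$, we obtain $\sqrt2MI\leq1$, where
\[I=\EE_v\int_\R e^{xv-\psi(x)}dx,\qquad\psi=\EE_v\psi_v,\qquad\psi_v(x)=\frac{e^{2xv}-1-2xv}{2v^2}.\]
It remains to prove that $I\geq\sqrt e$. Expressions at $v=0$ are defined by continuity.

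\subsection{A lower bound for $I$}
Let $q_v(x)=\sinh(xv)/(v\sinh x)$. The product formula for $\sinh$ and the convexity of $q_v$ in $v^2$ give
\begin{equation}\label{q}
e^{-(1-v^2)x^2/6}\leq q_v(x)\leq1-(1-v^2)(1-x/\sinh x).
\end{equation}
Write $I=I_1+I_2$ by inserting the factors $q_v$ and $1-q_v$ respectively.

In $I_2$ we pair $x$ with $-x$ and use the inequality of arithmetic and geometric means, together with $\psi(x)+\psi(-x)\leq2\sinh^2x$. If $s=\sinh x$, then $1-x/s\geq x^3/(6s)\geq\frac16s^2e^{-s^2/2}$ by (\ref{q}) with $v=0$, and $dx/ds\geq e^{-s^2/2}$. Hence
\begin{equation}\label{I2}
I_2\geq\EE_v(1-v^2)\cdot\frac16\int_\R s^2e^{-2s^2}ds\geq0.052\,\EE_v(1-v^2).
\end{equation}

Since $e^{xv}q_v(x)=\psi_v'(x)/(2\sinh x)$, integration by parts and Jensen's inequality give
\[I_1=\int_\R(1-e^{-\psi(x)})\frac{\cosh x}{2\sinh^2x}\,dx\geq\EE_vA(v),\qquad A(v)=\int_\R e^{xv-\psi_v(x)}q_v(x)\,dx.\]
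Put $\lm=1/(2v^2)\geq1/2$ and $\Delta(\lm)=(\Gamma'/\Gamma)(\lm+\frac12)-\log\lm$. Binet's formula and the duplication formula give
\[\Delta(\lm)=2\int_0^\infty\frac{u\,du}{(u^2+\lm^2)(e^{2\pi u}+1)}.\]
So $\lm^2\Delta(\lm)$ increases, from $(\log2+\Gamma'(1))/4>0.0289$ at $\lm=1/2$ to the limit $1/24$.

The substitution $u=\lm e^{2xv}$ turns $e^{xv-\psi_v(x)}dx$ into $Z(\lm)$ times the Gamma distribution of shape $\lm+\frac12$, where $Z(\lm)=2^{-1/2}e^\lm\lm^{-\lm}\Gamma(\lm+\frac12)$. We have $Z(1/2)=\sqrt e$ and $(\log Z)'=\Delta$, so $Z(\lm)\geq\sqrt e\exp(0.0578(1-v^2))$. Under that distribution, $x^2=\frac\lm2\log^2(u/\lm)$ has mean
\[\frac\lm2\Bigl(\sum_{i\geq0}\bigl(\lm+\tfrac12+i\bigr)^{-2}+\Delta(\lm)^2\Bigr)\leq\frac12+\frac1{1152\lm^3}\leq0.507.\]
By (\ref{q}) and Jensen's inequality,
\[A(v)\geq\sqrt e\exp\bigl((0.0578-0.0845)(1-v^2)\bigr)\geq\sqrt e-0.045(1-v^2).\]
Together with (\ref{I2}) this gives $I\geq\sqrt e$.\qed

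\section{Sets with few optimal return times}\label{examples}

\subsection{Combining the primes}

\begin{lem}\label{glue}
Suppose that for every sufficiently large prime $p$ we are given a symmetric probability measure $\sigma_p\ll_\eta1/p$ on $\F_p$ such that
\[m_p:=-\sum_a\sigma_p(a)\re S_p(a)\geq s_p-O(\eta p^{-1/2}).\]
Let $\mathcal P=\{p>t^{-3/2}:s_p>t\}$, $W=\sum_{\mathcal P}\log p$ and $\phi=W^{-1}\sum_{\mathcal P}\phi_p\log p$. Then the set $\{n\in\N:\phi(P(n))>-t\}$ has density at most $e^{-E/2}\Omega^{O(1)}$.

If $P(n)=n^k$ and each $\sigma_p$ is invariant under multiplication by non-zero $k$th powers, then the least element of this set is at least $e^E\Omega^{-O(1)}$.
\end{lem}

\begin{proof}
The primes $p\leq t^{-3/2}$ contribute $O(t^{-3/4})$ to $E$, and all primes of $\mathcal P$ are $O(t^{-2})$. So
\begin{equation}\label{mass}
\sum_{p\in\mathcal P}(m_p-t)\log p\geq E-O(\eta/t).
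\end{equation}
Over $n$ modulo $p$, the function $\phi_p(P(n))$ has mean $-m_p$ and mean square at most $k\sum_a\sigma_p(a)^2\ll_\eta1/p$. Since $p^{y/2}\leq1+\frac y2\log p+\sqrt p\,y^2$ for $|y|\leq1$, the mean of $p^{\phi_p(P(n))/2}$ is at most $\exp(-\frac12m_p\log p+O_\eta(p^{-1/2}))$. By the Chinese remainder theorem and Markov's inequality, the density in question is at most
\[\exp\Bigl(-\frac12\sum_{p\in\mathcal P}(m_p-t)\log p+O_\eta\Bigl(\sum_{p\in\mathcal P}p^{-1/2}\Bigr)\Bigr).\]
The last sum is $o(1/t)$, so (\ref{mass}) gives the first assertion.

In the second, $\phi_p(n^k)=\phi_p(1)\leq-m_p$ whenever $p\nmid n$. Hence $W\phi(n^k)\leq-\sum_{\mathcal P}m_p\log p+(1+o(1))\log n$, and we apply (\ref{mass}) again.
\end{proof}

\subsection{Extremal frequencies}
Let $\Gamma_p$ be the symmetric set of $a\in\F_p^*$ with $\re S_p(a)\leq-s_p+\eta p^{-1/2}$.

\begin{lem}\label{freq}
The following hold for all sufficiently large $p$.
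\begin{itemize}
\item[(i)] $|\Gamma_p|\gg_\eta p$.
\item[(ii)] Suppose that $P$ is generic or $P(n)=n^k$. Let $\Xi\subset\Z^m$ be a fixed finite set of pairwise non-proportional vectors with odd coordinates. Then
\[\mathcal A_p=\{a\in\F_p^m\,:\,\xi\cdot a\in\Gamma_p\text{ for all }\xi\in\Xi\}\]
has $\gg_{\eta,\Xi}p^m$ elements.
\end{itemize}
Moreover $\sqrt p\,s_p\to k-1$ if $P$ is generic.
\end{lem}

The proof uses the following known results. For large $p$ and $a\in\F_p^*$ we have $-\sqrt p\,S_p(a)=\tr\Theta_a$. Here $\Theta_a$ is the unitary Frobenius class of a lisse sheaf on $\mathbb G_m$, which we may take to be semisimple, of rank $k-1$, weight $0$ and bounded conductor \cite[\S7.10]{Ka}.
\begin{itemize}
\item[(a)] (Deligne \cite{De}.) The classes $\Theta_a$ have representatives in a single coset in $U(k-1)$ of a maximal compact subgroup of the geometric monodromy group. The mean of any fixed polynomial in $\tr\Theta_a$ and its conjugate differs from its Haar mean over this coset by $O(p^{-1/2})$.
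\item[(b)] (Katz \cite[\S\S7.9--7.10]{Ka}; see also \cite[\S6]{KS}.) If $P$ is generic, the geometric monodromy group contains $SL_{k-1}$, and $\det\Theta_a=\zeta\,(\frac ap)^{k-1}e(av/p)$. Here $\zeta$ does not depend on $a$, and $v\in\F_p^*$ is the sum of the critical values.
\item[(c)] (Fouvry, Kowalski and Michel \cite[Theorem 4.1]{FKM}.) Suppose that a sheaf of weight $0$ and bounded conductor contains, geometrically, no Artin--Schreier sheaf attached to a polynomial. Then its trace function has Gowers norm $\|\cdot\|_{U^s}=o(1)$ as $p\to\infty$, for each fixed $s$.
\item[(d)] (See \cite[Theorem 2.3]{GoW}.) If $|f_\xi|\leq1$ and $p$ is large, then $|\EE_{a\in\F_p^m}\prod_{\xi\in\Xi}f_\xi(\xi\cdot a)|\leq\min_\xi\|f_\xi\|_{U^{|\Xi|+1}}$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{freq}]
Any compact subgroup of $U(k-1)$ is covered by $O_\eta(1)$ translates of its ball of radius $\eta/(2k)$ in the operator norm. So in the coset of (a), the ball of this radius about a class $\Theta_a$ attaining $s_p$ has Haar measure $\gg_\eta1$. Part (i) follows from (a) on approximating a continuous cutoff function of $\re\tr\Theta_a$ by polynomials.

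If $P(n)=n^k$, then $\Gamma_p$ contains a coset of the $k$th powers. On $\F_p^*$ the indicator of this coset is a constant, at least $1/k$, plus a bounded combination of non-trivial multiplicative characters. So (ii) follows from (c) and (d).

Now let $P$ be generic. The eigenvalues of $\Theta_{-a}$ are the conjugates of those of $\Theta_a$, so $\zeta^2=(\frac{-1}p)^{k-1}$. Put $\iota=1$ for odd $k$ and $\iota=2$ for even $k$. Then $(\det\Theta_a)^\iota=\pm e(\iota av/p)$, with a sign depending only on $p$.

Let $0\le F\le1$ be a continuous class function on $U(k-1)$ that equals $1$ at the identity and vanishes where $\re\tr\leq k-1-\eta$. By Weil's bound, $F(\Theta_a)>0$ implies $a\in\Gamma_p$. The average of $F$ over cosets of the kernel of $\det^\iota$ has the form $F_0\circ\det^\iota$, where $F_0\geq0$ is continuous and $F_0(1)>0$.

By the Peter--Weyl theorem, $F-F_0\circ\det^\iota$ is a uniform limit of combinations of irreducible characters that are not powers of $\det^\iota$. By (b), each such character gives either a geometrically irreducible sheaf of rank at least $2$, or a sheaf of rank $1$ that is ramified at $0$. So (c) applies to it. Setting $F(\Theta_0)=0$, we obtain from (d)
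\[\EE_{a\in\F_p^m}\prod_{\xi\in\Xi}F(\Theta_{\xi\cdot a})=\int_{\T^m}\prod_{\xi\in\Xi}F_0(\pm e(\xi\cdot y))\,dy+o(1).\]
The integrand is positive at $y=0$ if the sign is $+$, and at $y=(\frac12,0,\dots,0)$ if it is $-$. This proves (ii). It also shows that $\sqrt p\,s_p>k-1-\eta$ for large $p$.
\end{proof}

\begin{Rem}
By part (i), Lemma \ref{glue} applies to the uniform measures on $\Gamma_p$. Thus the exponent $E/2$ in the estimate (\ref{count}) for positive definite functions is best possible for every $P$. For the squares, the same function $\phi$ shows that the upper bound in (\ref{squares}) cannot be deduced from positive definiteness alone, which gives only $1/(4\VE)$.
\end{Rem}

\subsection{Proof of Theorem \ref{sharp}}
Let $(\chi_x)_{x\in\Z}$ be a stationary process with values $\pm1$ and mean zero. Use an independent copy of it on each block $[j^2,(j+1)^2)$, and let $A$ be the set where the value is $1$. By Kolmogorov's strong law, almost surely $A\cap(A+h)$ has natural density $(1+\EE\chi_0\chi_h)/4$ for every $h$. In particular $A$ has density $1/2$.

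For (i), let $\phi$ be given by Lemma \ref{glue} with $\sigma_p$ uniform on $\Gamma_p$. Let $\chi$ be the sign of a stationary Gaussian process with covariance $\phi$; this is the classical Gaussian rounding, as in \cite{GW}. Then $\EE\chi_0\chi_h=\frac2\pi\arcsin\phi(h)$, which is at most $-2t/\pi$ when $\phi(h)\leq-t$. We take $t=2\pi\VE$.

For (ii), let $\xi\in\Z^m$ have independent coordinates, each taking the odd value $l$ with probability $4/(\pi l)^2$. These probabilities are the squared Fourier coefficients of $\operatorname{sgn}\cos2\pi y$. If $m=m(\eta)$ is large, some coordinate equals $\pm1$ with probability at least $1-\eta/2$. Two vectors with this property are proportional only if they agree up to sign. So there is a set $\Xi$ as in Lemma \ref{freq} with $\PP(\xi\in\pm\Xi)\geq1-\eta$.

Let $\sigma_p$ be the law of $\xi\cdot a\in\F_p$, where $a$ is uniform on $\mathcal A_p$ and independent of $\xi$. Then
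\[\sigma_p\leq p^{m-1}/|\mathcal A_p|+\PP(p\mid\xi_1)\ll_\eta1/p\qquad\text{and}\qquad\sigma_p(\Gamma_p)\geq1-\eta.\]
With Weil's bound this verifies the hypotheses of Lemma \ref{glue}. If $P(n)=n^k$, then $\Gamma_p$, $\mathcal A_p$ and $\sigma_p$ are all invariant under multiplication by non-zero $k$th powers.

Choose $p\in\mathcal P$ with probability $(\log p)/W$, then choose $a\in\mathcal A_p$ and $y\in\T^m$ uniformly, and put
\[\chi_x=\prod_{j=1}^m\operatorname{sgn}\cos2\pi(y_j+a_jx/p).\]
This process is stationary with mean zero. Parseval's identity in $y$ gives $\EE\chi_0\chi_h=\phi(h)$. Part (ii) now follows from Lemma \ref{glue} with $t=4\VE$.\qed

\subsection{Proof of the lower bounds in Theorem \ref{threshold}}
Here a single set must work for all differences up to $N$, so we cannot use independent blocks.

\begin{lem}\label{round}
Let $\phi(h)=\sum_\xi\sigma(\xi)e(\xi h)$, where $\sigma\leq t^{10/3}$ is a symmetric probability measure on the fractions in $\T$ with denominator at most $t^{-3}$. If $t^{-6}\leq N\leq e^{O(1/t)}$, then there is a set $A\subseteq[1,N]$ such that
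\[\frac{|A\cap(A+h)|}N\leq\Bigl(\frac{|A|}N\Bigr)^2-\frac t{2\pi}+O(\eta t)\qquad\text{whenever $\phi(h)\leq-t$ or $|h|\geq N$.}\]
\end{lem}

\begin{proof}
Let $X(x)=\re\sum_\xi\sigma(\xi)^{1/2}(g_\xi+ig'_\xi)e(\xi x)$, where the $g_\xi$ and $g_\xi'$ are independent standard Gaussians. This process has covariance $\phi$. Fix an odd Lipschitz function $\chi:\R\to[-1,1]$, close to the sign function, whose normalized Hermite coefficients $a_j$ satisfy $a_1^2\geq2/\pi-\eta$. Put $F(x)=(1+\chi(X(x)))/2$. Then $\EE F(x)=1/2$, and when $\phi(h)\leq-t$ we have
\[\EE F(x)F(x+h)=\frac14+\frac14\sum_{j\text{ odd}}a_j^2\phi(h)^j\leq\frac14-\frac t{2\pi}+\eta t.\]

By the large sieve, $\frac1N\sum_{x\leq N}X(x)^2\leq2t^{10/3}\sum_\xi(g_\xi^2+g_\xi'^2)$. Hence $\frac1N\sum F(x)$ and $\frac1N\sum F(x)F(x+h)$, with $x$ and $x+h$ restricted to $[1,N]$, are $O_\eta(t^{5/3})$-Lipschitz functions of the Gaussians. By Gaussian concentration, each is within $\eta t$ of its mean with probability at least $1-2\exp(-c_\eta t^{-4/3})$. We may therefore fix $F$ so that this holds for all $|h|<N$ at once.

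Now include each $x\in[1,N]$ in $A$ independently with probability $F(x)$. By the bounded differences inequality, replacing $F$ by $1_A$ changes any one of these averages (with $h\neq0$) by more than $\eta t$ with probability at most $2\exp(-\eta^2t^2N/2)$. A union bound completes the proof.
\end{proof}

For general $P$, put $Y=c_0^2/(8t^2)$, and let $\phi$ be the average of the functions $\phi_p$ of Lemma \ref{values} over $p\in\mathcal P_0\cap(Y,2Y]$. The atoms of its spectral measure are $O(t^4\log(1/t))$. If $0<|P(n)|<N$, then a proportion $O((\log N)/Y)$ of these primes divide $P(n)$. Thus $\phi(P(n))\leq-2t+O(t^2\log N)$, which is at most $-t$ for $N=\lfloor e^{c/t}\rfloor$ with $c>0$ small. Lemma \ref{round} gives $\log N_1(\VE,P)\gg\VE^{-1}$.

For $P(n)=n^k$, take $\phi$ from Lemma \ref{glue} with $\sigma_p$ uniform on $\Gamma_p$. Since $s_p\gg p^{-1/2}$ on $\mathcal P_0$, we have $W\gg t^{-2}$. The atoms are therefore $O_\eta(t^{7/2}\log(1/t))$. By Lemma \ref{glue}, $\phi(n^k)\leq-t$ for all $1\leq n^k<N$, where $N=e^{kE}\Omega^{-O(1)}$. Lemma \ref{round} with $t=2\pi\VE$ gives the remaining bound.\qed

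\end{document}
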